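\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}

\begin{document}

\title{Singularities of projected intersection varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billey and Coskun proved that the image of an intersection of two general Schubert varieties under a projection $G/P\to G/Q$ is normal with rational singularities. We extend their theorem to any number $r$ of Schubert varieties, under a numerical condition on the fiber $Q/P$ which is vacuous for $r=2$. For $G$ simple and $Q\neq G$, we show that all $r$-fold intersections have normal images if and only if all $r$-fold Schubert intersection numbers on $Q/P$ are $0$ or $1$, and we list the fibers with this property. We also show that, for every projection, one of the two Schubert varieties in the original theorem may be replaced by any multiplicity-free subvariety.
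\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $G$ be a complex semisimple group, let $P\subset Q$ be parabolic subgroups, and let
\[
\pi: G/P\longrightarrow G/Q
\]
be the projection, with fiber $F=Q/P$. Billey and Coskun \cite{BC} enlarge the class of Richardson varieties in two directions. An \emph{intersection variety} is an intersection of general translates of any number of Schubert varieties. A \emph{projection variety} is the image under $\pi$ of such an intersection of two Schubert varieties. Their main result \cite[Theorem 1.1]{BC} is that projection varieties are normal and have rational singularities.

Knutson, Lam and Speyer \cite{KLS} proved this independently and in every characteristic. They also showed that the map from the Richardson variety to its image is cohomologically trivial. Since then, Kumar and Schwede \cite{KS} have shown that Richardson varieties are log Fano. Projection varieties have been compared with Schubert varieties of Kac--Moody groups \cite{BH,HL,Huang}, and they have been found to include the projected Gromov--Witten varieties of cominuscule spaces \cite{BCMP}. All of this work concerns two opposite Schubert varieties.

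In this paper, we study projections of arbitrary intersection varieties. The proofs in \cite{BC,KLS} use the vanishing of the higher cohomology of nef line bundles on a Richardson variety. This fails for intersection varieties, which can be disconnected or have positive genus. Nevertheless, the conclusion often survives, and the reason lies in the Schubert calculus of $F$.

Choose opposite Borel subgroups $B\subset P$ and $B^-$. Let $W$ be the Weyl group, and let $W^P$ be the set of minimal representatives for $W/W_P$. For $v\in W^P$, let $X^v=\overline{B^-vP/P}$. It has codimension $\ell(v)$, so our indexing differs from that of \cite{BC}. We write
\[
Y(v_1,\dots,v_r)=g_1X^{v_1}\cap\dots\cap g_rX^{v_r},
\]
where $(g_1,\dots,g_r)\in G^r$ is general. Images always carry their reduced structure.

The Schubert varieties of the fiber are $F^c=F\cap X^c$ for $c\in W_F:=W_Q\cap W^P$. Each $v\in W^P$ factors uniquely as $v=v^Qc$ with $v^Q\in W^Q$ and $c\in W_F$. We call $c$ the \emph{fiber type} of $v$, because the general fiber of $X^v\to\pi(X^v)$ is a translate of $F^c$. Write $d\preceq c$ if $d$ is obtained by deleting an initial segment of a reduced word for $c$. We say that $(c_2,\dots,c_r)\in W_F^{r-1}$ is \emph{admissible} if, whenever $d_i\preceq c_i$ for all $i$, every coefficient in the Schubert expansion of
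\[
[F^{d_2}]\cdots[F^{d_r}]\in H^*(F,\mathbb Z)
\]
is $0$ or $1$.

\begin{theorem}\label{main-1}
Let $r\geq 2$ and $c_2,\dots,c_r\in W_F$.
\begin{enumerate}
\item Suppose that $(c_2,\dots,c_r)$ is admissible. Let $v_1\in W^P$ be arbitrary, let $v_i$ have fiber type $c_i$ for $i\ge2$, and let $Y=Y(v_1,\dots,v_r)$. Then $\pi(Y)$ is normal and Cohen--Macaulay with rational singularities. Moreover, $\pi_*\OO_Y=\OO_{\pi(Y)}$ and $R^j\pi_*\OO_Y=0$ for $j>0$.
\item Suppose that $(c_2,\dots,c_r)$ is not admissible, $G$ is simple and $Q\neq G$. Then there are $v_1\in W^P$ and $d_i\preceq c_i$ such that $\pi(Y(v_1,d_2,\dots,d_r))$ is singular in codimension one.
\end{enumerate}
\end{theorem}

When $r=2$ the product has a single factor, so admissibility is automatic and we recover the theorem of Billey and Coskun. In Type A, Pieri's formula allows one to add a third, special, Schubert variety, whatever $P$ and $Q$ are (Corollary~\ref{c:pieri}). The next theorem determines all pairs $(\pi,r)$ for which no restriction on the Schubert varieties is needed.

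\begin{theorem}\label{main-2}
Let $G$ be simple, let $Q\neq G$, and let $r\geq2$. The following are equivalent.
\begin{enumerate}
\item The projection of every intersection variety $Y(v_1,\dots,v_r)$ is normal with rational singularities.
\item The projection of every irreducible intersection variety $Y(v_1,\dots,v_r)$ is nonsingular in codimension one.
\item Every intersection number of $r$ Schubert classes on $F$ is $0$ or $1$.
\item One of the following holds:
\begin{itemize}
\item $r=2$;
\item $r=3$, and each simple factor of $F$ is isomorphic to $\PP^n$, $Fl(1,n-1;n)$, $G(2,n)$ or $Fl(1,2;n)$ for some $n$, or to a flag variety of $SL(4)$ or $SL(5)$;
\item $r\geq4$, and each simple factor of $F$ is isomorphic to $\PP^n$ or $Fl(1,n-1;n)$ for some $n$.
\end{itemize}
\end{enumerate}
\end{theorem}

Thus, if the conclusion holds for four Schubert varieties, it holds for any number. For instance, $Fl(k-1,k,k+1;n)\to G(k,n)$ has fiber $\PP^{k-1}\times\PP^{n-k-1}$. Hence the union of the lines in a Grassmannian that meet each of any number of general Schubert varieties has rational singularities.

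The case $r=2$ can also be strengthened, with no restriction on $G$, $P$ or $Q$. An irreducible subvariety of a flag variety is \emph{multiplicity-free} if its class is a sum of distinct Schubert classes.

\begin{theorem}\label{main-3}
Let $Z\subset G/P$ be multiplicity-free, let $X\subset G/P$ be a Schubert variety, and let $Y=Z\cap gX$ with $g\in G$ general. If $Y$ is nonempty, then $\pi(Y)$ is irreducible and normal with rational singularities. Moreover, $\pi_*\OO_Y=\OO_{\pi(Y)}$ and $R^j\pi_*\OO_Y=0$ for $j>0$.
\end{theorem}

The statement becomes false if $X$, too, is only assumed to be multiplicity-free (Example~\ref{e:scroll}).

Our main tool is Brion's theory of multiplicity-free subvarieties \cite{Brion:orbits,Brion:mf}. The varieties $\pi(Y)$ are usually not multiplicity-free. However, if we fix a point of $G/Q$ and let the $r$ flags vary, the flags for which $\pi(Y)$ contains that point form a subvariety of a product of flag varieties. Admissibility makes this subvariety multiplicity-free. For $r=2$, the construction is close to the comparison in \cite{HL} between projection varieties and $B\times B$-orbit closures.

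Section~\ref{s:mf} proves the relative form of Brion's theorem that we need. Section~\ref{s:positive} contains the proofs of Theorem~\ref{main-1}(1) and Theorem~\ref{main-3}. In Section~\ref{s:negative}, we construct non-normal projections and prove Theorem~\ref{main-1}(2). We also show there that, without admissibility, even the normalization of $\pi(Y)$ can fail to have rational singularities. Theorem~\ref{main-2} is proved in Section~\ref{s:classification}.

\section{Multiplicity-free subvarieties}\label{s:mf}

We begin with some conventions; see \cite{Brion:flag} for background on Schubert varieties. A reduced scheme has rational singularities if it is a disjoint union, possibly empty, of varieties with rational singularities. It is then normal and Cohen--Macaulay. A proper morphism $\phi:\XX\to\YY$ is \emph{cohomologically trivial} if $\phi_*\OO_\XX=\OO_\YY$ and $R^j\phi_*\OO_\XX=0$ for $j>0$. A proper birational morphism between varieties with rational singularities has this property. If $\phi$ has it, then $\psi$ has it if and only if $\psi\circ\phi$ does. We use Kleiman's Transversality Theorem \cite{Kleiman} and the rationality of the singularities of Schubert varieties without further comment.

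\begin{lemma}\label{l:general}
Let $\phi:\XX\to\YY$ be a proper morphism of irreducible varieties over an irreducible variety $M$, and let $m\in M$ be general.
\begin{enumerate}
\item If $\phi$ is birational, then $\phi_m$ is an isomorphism between dense open subsets of $\XX_m$ and $\YY_m$.
\item If $\phi$ is cohomologically trivial, then so is $\phi_m$.
\item If $\YY$ has rational singularities, then $\YY_m$ is reduced and has rational singularities.
\end{enumerate}
\end{lemma}

\begin{proof}
A dense open subset of an irreducible variety meets a general fiber in a dense subset. This gives (1). After shrinking $M$, both $\XX$ and $\YY$ are flat over $M$. Then $R\phi_*\OO_\XX$ commutes with derived restriction to the fibers, which gives (2). For (3), apply (1), (2) and generic smoothness to a resolution of $\YY$.
\end{proof}

In the rest of this section, $\BB=G/B$ is the full flag variety of any semisimple group, and $S$ is a variety. For a simple reflection $s$, let
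\[
\rho_s:S\times\BB\to S\times G/P_s
\]
be the corresponding $\PP^1$-bundle. For a closed subset $V\subset S\times\BB$ and $w\in W$, put
\[
V(w)=\{(x,gB,hB)\mid (x,gB)\in V,\ h\in g\overline{BwB}\}.
\]
This is a locally trivial bundle over $V$ whose fiber is a Schubert variety. Let $V\cdot w\subset S\times \BB$ be its image under $(x,gB,hB)\mapsto(x,hB)$. Then $V\cdot s=\rho_s^{-1}\rho_s(V)$, and $(V\cdot w)\cdot s$ equals $V\cdot ws$ or $V\cdot w$ according as $ws>w$ or $ws<w$.

\begin{definition}
An irreducible $V\subset S\times\BB$ \emph{sweeps birationally} if, for all $w$ and $s$, either $V\cdot w$ is a union of fibers of $\rho_s$, or $\rho_s$ maps it birationally onto its image.
\end{definition}

When $S$ is a point, let $\partial_s=\rho_s^*\rho_{s*}$ act on $H_*(\BB,\mathbb Z)$. It sends the class of $X_w=\overline{BwB/B}$ to $[X_{ws}]$ if $ws>w$, and to $0$ otherwise. Consequently, if $\xi\in H_{2\ell(w)}(\BB,\mathbb Z)$ and $t_1\cdots t_l$ is a reduced word for $w^{-1}w_0$, then
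\begin{equation}\label{e:coefficient}
\partial_{t_l}\cdots\partial_{t_1}\xi=(\text{coefficient of $[X_w]$ in $\xi$})\,[\BB].
\end{equation}

\begin{lemma}[Brion]\label{l:mf}
An irreducible subvariety $V\subset\BB$ is multiplicity-free if and only if it sweeps birationally.
\end{lemma}

\begin{proof}
Let $D\subset\BB$ be irreducible. Then $\partial_s[D]$ is zero if $D$ is a union of fibers of $\rho_s$, and is $\deg(\rho_s|_D)[D\cdot s]$ otherwise. If $D$ is multiplicity-free, the coefficients of $\partial_s[D]$ are $0$ or $1$. In the second case, therefore, the degree is $1$ and $D\cdot s$ is again multiplicity-free. Conversely, if $V$ sweeps birationally, then \eqref{e:coefficient} expresses each nonzero coefficient of $[V]$ as a product of degrees, all equal to $1$.
\end{proof}

The proof of the next proposition is the descending induction of \cite{Brion:orbits,Brion:mf}, which goes back to Seshadri's proof that Schubert varieties are normal. We include it because we need a base $S$.

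\begin{proposition}\label{p:descent}
Suppose that $V\subset S\times\BB$ sweeps birationally. Suppose also that, for every $w$, the locus where $V\cdot w$ fails to have rational singularities contains no set of the form $\{x\}\times\BB$. Then every $V\cdot w$ has rational singularities, and every map $V(w)\to V\cdot w$ is cohomologically trivial.
\end{proposition}

\begin{proof}
Step 1. Suppose that some $D=V\cdot w$ does not have rational singularities, and choose one of maximal dimension. Let $f:\widetilde D\to D$ be a resolution, and set
\[
\mathcal F=(f_*\OO_{\widetilde D}/\OO_D)\oplus\bigoplus_{j>0}R^jf_*\OO_{\widetilde D}.
\]
The support $\Sigma$ of $\mathcal F$ is the locus where $D$ fails to have rational singularities. Let $\Sigma'$ be a component of $\Sigma$. If $\Sigma'$ were a union of fibers of every $\rho_s$, it would contain some $\{x\}\times\BB$. So we may choose $\rho=\rho_s$ such that $\Sigma'$ is not a union of fibers. Then $D$ is not a union of fibers either, since otherwise every component of $\Sigma$ would be one. Hence $D\to\rho(D)$ is birational. By maximality, $D\cdot s$ has rational singularities, and therefore so does $\rho(D)$.

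Step 2. The map $\rho f$ is a resolution of $\rho(D)$, so it is cohomologically trivial. Since $R^i\rho_*=0$ for $i>1$, the Leray spectral sequence degenerates. It gives $\rho_*R^jf_*\OO_{\widetilde D}=0$ for $j>0$. Next, $R^1\rho_*\OO_D$ vanishes, being a quotient of $R^1\rho_*\OO_{S\times\BB}=0$. We also have
\[
\OO_{\rho(D)}\subset\rho_*\OO_D\subset\rho_*f_*\OO_{\widetilde D}=\OO_{\rho(D)}.
\]
It follows that $\rho_*(f_*\OO_{\widetilde D}/\OO_D)=0$, and so $\rho_*\mathcal F=0$.

A general point $z\in\Sigma'$ lies on no other component of $\Sigma$, and the fiber of $\rho$ through $z$ is not contained in $\Sigma'$. That fiber is therefore not contained in $\Sigma$. Hence $\Sigma$ is finite over a neighborhood of $\rho(z)$, which forces $\rho_*\mathcal F\neq0$. This contradiction proves the first assertion.

Step 3. For the second assertion, use induction on $\ell(w)$ and write $w=w's>w'$. The map $V\cdot w'\to\rho_s(V\cdot w')$ is either a $\PP^1$-bundle or a birational map between varieties with rational singularities. So $V(w')\to\rho_s(V\cdot w')$ is cohomologically trivial. Let $V'\to V\cdot w$ be its base change along the $\PP^1$-bundle $V\cdot w\to\rho_s(V\cdot w')$. This is again cohomologically trivial. It factors through a proper birational map $V'\to V(w)$ between varieties with rational singularities, and the assertion follows.
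\end{proof}

When $S$ is a point, the second hypothesis is automatic because $\BB$ is smooth. We obtain Brion's theorem in the following form.

\begin{corollary}[Brion]\label{c:brion}
If $V\subset\BB$ is multiplicity-free, then every $V\cdot w$ has rational singularities and every map $V(w)\to V\cdot w$ is cohomologically trivial.
\end{corollary}

\section{Projections with rational singularities}\label{s:positive}

In this section, we prove the two positive results. We first describe how a translate of a Schubert variety meets $F$.

\begin{lemma}\label{l:fiber}
Let $v\in W^P$, $w\in W^Q$, $h\in Q$ and $g\in hw^{-1}B^-$. Then
\[
F\cap gX^v=h\bigcup\{F^d\mid d\in W_F,\ wd\geq v\}.
\]
If $w=v^Q$, this equals $hF^c$, where $c$ is the fiber type of $v$.
\end{lemma}

\begin{proof}
We may assume that $g=w^{-1}$. Let $L$ be the standard Levi subgroup of $Q$. Since $w$ keeps the negative roots of $L$ negative, the closed set $F\cap w^{-1}X^v$ is stable under $B^-\cap L$. It contains the point $dP$ exactly when $wd\geq v$. Finally, $wd\geq wc$ if and only if $d\geq c$.
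\end{proof}

Except in the proof of Theorem~\ref{main-3}, we now take $\BB=G/B^-$. We apply Section~\ref{s:mf} to the flag variety $\BB^r$ of $G^r$, and write $\rho_{i,t}$ and $\partial_{i,t}$ for the maps attached to the simple reflection $t$ in the $i$th factor. For $v=(v_1,\dots,v_r)\in(W^P)^r$, define
\[
E(v)=\{(y,g_1B^-,\dots,g_rB^-)\in F\times\BB^r\mid y\in g_iX^{v_i}\text{ for all }i\}.
\]
This is a homogeneous bundle over $F$ whose fiber is a product of Schubert varieties. It is therefore irreducible with rational singularities. Let $D(v)\subset\BB^r$ be its image, and let $e(v)\in H_*(\BB^r,\mathbb Z)$ be the pushforward of its fundamental class. The morphism
\begin{equation}\label{e:family}
\XX(v):=G\times^QE(v)\longrightarrow\YY(v):=G\times^QD(v)
\end{equation}
is the restriction of $G/P\times\BB^r\to G/Q\times\BB^r$. Over a general point of $\BB^r$, it is the map $Y(v)\to\pi(Y(v))$.

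Suppose that $u'=zu\in W^P$ with $\ell(u')=\ell(z)+\ell(u)$. Then the multiplication map
\begin{equation}\label{e:mult}
\overline{B^-z^{-1}B^-}\times^{B^-}X^{u'}\longrightarrow X^{u}
\end{equation}
is birational. If, on the other hand, $tu>u$, then $X^u$ is stable under the minimal parabolic subgroup generated by $B^-$ and $t$. These two facts give
\begin{equation}\label{e:operator}
\partial_{i,t}\,e(v)=
\begin{cases}
e(v_1,\dots,tv_i,\dots,v_r)&\text{if }tv_i<v_i,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For $c\in W_F^r$, put
\[
N(c)=\int_F[F^{c_1}]\cdots[F^{c_r}].
\]
If $\dim E(v)=\dim\BB^r$, then
\begin{equation}\label{e:top}
e(v)=
\begin{cases}
N(v)\,[\BB^r]&\text{if all }v_i\in W_F,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The first case follows from Lemma~\ref{l:fiber} with $w=1$. In the second case, some $\pi(X^{v_i})$ is a proper subvariety of $G/Q$, so a general translate of $X^{v_i}$ misses $F$.

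By Poincar\'e duality, $(c_2,\dots,c_r)$ is admissible if and only if $N(d_1,\dots,d_r)\leq1$ for all $d_1\in W_F$ and all $d_i\preceq c_i$, $i\geq2$.

\begin{proof}[Proof of Theorem~\ref{main-1}(1)]
Let $w_0^P$ and $w_0^Q$ be the longest elements of $W^P$ and $W^Q$. Put
\[
v^0=(w_0^P,\,w_0^Qc_2,\dots,w_0^Qc_r),\qquad V=D(v^0).
\]
Since $X^{w_0^P}$ is a point, the first flag determines $y$. Hence $E(v^0)\to V$ is an isomorphism, and $[V]=e(v^0)$.

By \eqref{e:coefficient}, \eqref{e:operator} and \eqref{e:top}, every nonzero coefficient of $[V]$ equals $N(d_1,\dots,d_r)$ for some $d_i\in W_F$ with $d_i\preceq v_i^0$. The order $\preceq$ is containment of inversion sets, and $w_0^Qc_i$ has the same inversions as $c_i$ among the roots of $W_Q$. Hence $d_i\preceq c_i$ for $i\geq2$. By admissibility, $V$ is multiplicity-free.

Every element of $W^P$ is $\preceq w_0^P$, and likewise for $Q$. So we can write $v_i^0=z_iv_i$ with lengths adding. Put $z=(z_1,\dots,z_r)$. By \eqref{e:mult}, we have $D(v)=V\cdot z$, and the map $V(z)\to D(v)$ factors through a proper birational map $V(z)\to E(v)$. Corollary~\ref{c:brion} now shows that $D(v)$ has rational singularities and that $E(v)\to D(v)$ is cohomologically trivial. The same then holds for $\YY(v)$ and the morphism \eqref{e:family}. Lemma~\ref{l:general} completes the proof.
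\end{proof}

\begin{corollary}\label{c:pieri}
Let $G=SL(n)$ and let $P\subset Q$ be arbitrary. Suppose that $X^{v_3}$ is a special Schubert variety $\{U_\bullet\mid U_k\cap \Lambda\neq0\}$, where $U_k$ is the member of dimension $k$ in the flag and $1\le\dim\Lambda\leq n-k$. Then $\pi(Y(v_1,v_2,v_3))$ has rational singularities for all $v_1,v_2\in W^P$.
\end{corollary}

\begin{proof}
If $\pi$ retains $U_k$, then $c_3=1$. Otherwise, let $U'\subset U_k\subset U''$ be the nearest subspaces that $\pi$ retains, allowing $0$ and $\CC^n$. At a general point of $X^{v_3}$ we have $U'\cap\Lambda=0$. The fiber there is defined by the condition that $U_k/U'$ meet the image of $U''\cap\Lambda$. So $F^{c_3}$ is a special Schubert variety or all of $F$, and the same is true of $F^d$ for $d\preceq c_3$. The coefficients in Pieri's formula for flag varieties are $0$ or $1$ \cite{Sottile}. Hence $(c_2,c_3)$ is admissible.
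\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-3}]
Here we take $\BB=G/B$ and $X=\overline{BuP/P}$ with $u\in W^P$. Let $\varpi:\BB\to G/Q$ be the projection. The preimage $\widetilde Z\subset\BB$ of $Z$ is multiplicity-free. Let
\[
V=\{(\varpi(y),y)\mid y\in\widetilde Z\}\subset G/Q\times\BB,
\]
so that
\[
V\cdot u^{-1}=\{(x,gB)\mid x\in\pi(Z\cap gX)\}.
\]
We verify the two hypotheses of Proposition~\ref{p:descent} with $S=G/Q$.

Step 1. Let $x\in\pi(Z)$ be general, and put $V_x=\widetilde Z\cap\varpi^{-1}(x)$. For $a\in W_Q$ and a simple reflection $s\in W_Q$, the map $\widetilde Z\cdot a\to\rho_s(\widetilde Z\cdot a)$ is birational or a $\PP^1$-bundle, by Lemma~\ref{l:mf}. It is a morphism over $\pi(Z)$, so the same holds for its fiber $V_x\cdot a\to\rho_s(V_x\cdot a)$. In particular, all the sets $V_x\cdot a$ have the same number of irreducible components. One of them is $\varpi^{-1}(x)$, so $V_x$ is irreducible.

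By Lemma~\ref{l:mf}, $V_x$ is multiplicity-free in the flag variety $\varpi^{-1}(x)$, and hence in $\BB$. So $V_x$ sweeps birationally in $\BB$. Since $V_x\cdot w$ is the general fiber of $V\cdot w\to\pi(Z)$, the variety $V$ sweeps birationally too.

Step 2. Put $w=w_0^Q$. The orbit $\Omega=G\cdot(Q,w^{-1}B)$ is open in $G/Q\times\BB$ and meets every $\{x\}\times\BB$. Since $Q\cap w^{-1}Bw\subset B$, there is a smooth map
\[
\kappa:\Omega\to\BB,\qquad (gQ,gw^{-1}B)\mapsto gB.
\]
Let $b\in W$. If $b\notin wW_Q$, then $V\cdot b^{-1}$ misses $\Omega$. If $b=wa$ with $a\in W_Q$, then $Q/B\cap w^{-1}X_b=X_a$, as in Lemma~\ref{l:fiber}. In that case, $(gQ,gw^{-1}B)$ lies in $V\cdot b^{-1}$ exactly when $\widetilde Z$ meets $gX_a$. In other words,
\[
(V\cdot b^{-1})\cap\Omega=\kappa^{-1}(\widetilde Z\cdot a^{-1}).
\]
This has rational singularities by Corollary~\ref{c:brion}, so the second hypothesis holds.

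Step 3. By Proposition~\ref{p:descent}, $V\cdot u^{-1}$ has rational singularities. The variety $\XX=\{(y,gB)\mid y\in Z\cap gX\}$ is locally a product of $Z$ and a Schubert variety, so it has rational singularities as well. The proper map $V(u^{-1})\cong\widetilde Z(u^{-1})\to\XX$ is birational because $u\in W^P$. Hence both $\XX\to V\cdot u^{-1}$ and $\XX\to\widetilde Z\cdot u^{-1}$ are cohomologically trivial. The second of these facts shows that $Y$ is connected. The theorem follows by applying Lemma~\ref{l:general} to the first map, over $\BB$.
\end{proof}

\section{Non-normal projections}\label{s:negative}

We now show how a Schubert problem on $F$ with several solutions produces a non-normal projection. The following example contains the idea.

\begin{example}\label{e:scroll}
Let $G/P=Fl(2,4;5)$ be the variety of pairs consisting of a line and a hyperplane $H\subset\PP^4$ containing it, and let $\pi$ forget the line. Let $Y$ be the locus where the line meets a general line $\Lambda$ and three general planes. Then $Y$ is a $\PP^2$-bundle over an irreducible curve in $G(2,5)$.

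If $H\not\supset\Lambda$, the fiber of $Y$ over $H$ is a linear subspace of the plane of lines in $H$ through $H\cap\Lambda$. If $H$ is a general hyperplane containing $\Lambda$, the fiber consists of the two transversals to four general lines in $H$. So $Y$ maps birationally onto a hypersurface that has two branches along a plane.

Note that $Y$ is the intersection of general translates of two Richardson varieties, of classes $\sigma_2\sigma_1=\sigma_3+\sigma_{2,1}$ and $\sigma_1^2=\sigma_2+\sigma_{1,1}$. Both are multiplicity-free.
\end{example}

\begin{definition}
A \emph{critical datum} consists of a tuple $c\in W_F^r$ and a simple reflection $s\in W_Q$ such that
\begin{enumerate}
\item $N(c)\geq2$;
\item $c_1^+:=sc_1$ lies in $W_F$ and is longer than $c_1$;
\item $N(c_1^+,c_2,\dots,tc_i,\dots,c_r)=1$ for some $i\geq2$ and some simple reflection $t$ with $tc_i<c_i$.
\end{enumerate}
\end{definition}

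Assume that $G$ is simple and $Q\neq G$. We identify simple reflections with the nodes of the Dynkin diagram. Given a critical datum, let $s=t_0,t_1,\dots,t_m$ be a shortest path from $s$ to a node outside $W_Q$. Put
\begin{equation}\label{e:path}
p=t_0t_1\cdots t_m,\qquad q=t_2\cdots t_m,\qquad v=(qc_1^+,c_2,\dots,c_r),
\end{equation}
where $q=1$ if $m=1$. Each of $p$ and $q$ has a unique reduced word, so both lie in $W^Q$.

\begin{proposition}\label{p:nonnormal}
With $v$ as in \eqref{e:path}, $\pi(Y(v))$ is non-normal along a subvariety of codimension one.
\end{proposition}

\begin{proof}
Step 1. We show that $Y(v)\to\pi(Y(v))$ is birational. Let $c^+=(c_1^+,c_2,\dots,c_r)$. By \eqref{e:operator} and \eqref{e:top}, condition (3) says that $\partial_{i,t}\,e(c^+)=[\BB^r]$. So $e(c^+)$ is nonzero and indivisible, and $E(c^+)\to D(c^+)$ is birational.

Consider the irreducible variety
\[
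J=\{(y,h)\in F\times Q^r\mid y\in h_1F^{c_1^+}\cap h_2F^{c_2}\cap\dots\cap h_rF^{c_r}\}.
\]
If $u$ is any tuple with fiber types $c^+$, then sending $h_i$ to $h_i(u_i^Q)^{-1}B^-$ defines a dominant map $J\to E(u)$. By Lemma~\ref{l:fiber}, it identifies each fiber of $J\to Q^r$ with a fiber of $E(u)\to\BB^r$. So $E(u)\to D(u)$ is birational for all such $u$ if it is for one. In particular, it is birational for $u=v$. Now apply Lemma~\ref{l:general} to \eqref{e:family}.

Step 2. We claim that, for $d\in W_Q$,
\begin{equation}\label{e:jump}
pd\geq qc_1^+\quad\Longleftrightarrow\quad d\geq c_1.
\end{equation}
By the subword property, the left side holds if and only if $qc_1^+=p'd'$ for some $p'\leq p$ and $d'\leq d$. A subword $p'$ of $p$ is the product of its longest final run $t_jt_{j+1}\cdots t_m$, which may be empty, and of letters in $W_Q$ that commute with this run. Hence $p'\in qW_Q$ exactly when $p'=q$ or $p'=sq=qs$. So the left side of \eqref{e:jump} holds if and only if $c_1^+\leq d$ or $c_1\leq d$. This proves the claim.

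Step 3. Consider the pairs $(x,g)\in G/Q\times G^r$ such that $x\in g_1B^-pQ/Q$ and $x\in g_iB^-Q/Q$ for $i\geq2$. They form an irreducible variety dominating $G^r$. Translate $x$ to the base point. Then $g_1\in h_1p^{-1}B^-$ and $g_i\in h_iB^-$, where $h\in Q^r$ is arbitrary. By Lemma~\ref{l:fiber} and \eqref{e:jump}, the fiber of $\bigcap g_iX^{v_i}$ over $x$ is $\bigcap h_iF^{c_i}$. For general $h$, this consists of $N(c)\geq2$ points.

Thus, for general $g$, the fiber of $Y(v)$ over a general point of $g_1B^-pQ/Q$ is disconnected. By Step 1 and Zariski's Main Theorem, $\pi(Y(v))$ is not normal there. Finally,
\[
\dim Y(v)=\dim G/P-\ell(q)-(\dim F+1)=\dim G/Q-\ell(p)+1,
\]
so this locus has codimension one in $\pi(Y(v))$.
\end{proof}

\begin{lemma}\label{l:critical}
If $(c_2,\dots,c_r)$ is not admissible, then there is a critical datum $(d,s)$ with $d_i\preceq c_i$ for $i\geq2$.
\end{lemma}

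\begin{proof}
Among the tuples $d$ with $N(d)\geq2$ and $d_i\preceq c_i$ for $i\geq2$, choose one with $\ell(d_1)$ maximal. Then $F^{d_1}$ is not a point, so there is a simple reflection $s\in W_Q$ with $d_1<sd_1\in W_F$. Let $d^+=(sd_1,d_2,\dots,d_r)$. Since $\partial_{1,s}\,e(d^+)=N(d)[\BB^r]$ is nonzero, $D(d^+)$ is a hypersurface and $e(d^+)$ is a positive multiple of its class.

Every translate of $X^{sd_1}$ meets $F$, so $D(d^+)$ maps onto the first factor of $\BB^r$. It is therefore not the preimage of a divisor in that factor. Hence there are $i\geq2$ and $t$ such that $D(d^+)$ is not a union of fibers of $\rho_{i,t}$. Then $\partial_{i,t}\,e(d^+)\neq0$. This means that $td_i<d_i$ and $N(sd_1,\dots,td_i,\dots,d_r)\geq1$. By the maximality of $\ell(d_1)$, this number is $1$.
\end{proof}

Theorem~\ref{main-1}(2) follows from Lemma~\ref{l:critical} and Proposition~\ref{p:nonnormal}.

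\begin{remark}
Theorem~\ref{main-1} does not decide the normality of each individual projection. For example, a zero-dimensional $Y$ has smooth image whatever its fiber types are.
\end{remark}

One might hope that, with no hypothesis at all, $\pi(Y)$ is Cohen--Macaulay, or that its normalization has rational singularities. Both statements are false.

\begin{example}\label{e:elliptic}
Consider $\pi:Fl(2,5;16)\to G(5,16)$. Let $Y$ be the locus where the $2$-plane meets each of eight general subspaces of codimension two nontrivially. These subspaces are cut out by eight disjoint pairs of coordinates. Represent a $5$-plane by a $16\times5$ matrix of full rank with $2\times5$ blocks $M_1,\dots,M_8$. The fiber of $Y$ over it is
\[
\{K\in G(2,5)\mid \det(M_i|_K)=0\text{ for }1\leq i\leq8\}.
\]
For fixed $K$, each condition is an irreducible quadric in $M_i$, so $Y$ is irreducible.

First take $M_1,\dots,M_6$ general and $M_7=M_8=0$. The first six equations have five simple solutions $K_1,\dots,K_5$, which vary analytically near this point. Locally, $\pi(Y)$ is the union of the five sets
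\[
\det(M_7|_{K_j})=\det(M_8|_{K_j})=0.
\]
Each has codimension two in $G(5,16)$. Any two of them meet in codimension four, since distinct planes give distinct irreducible quadrics. So $Y\to\pi(Y)$ is birational, and $\pi(Y)$ is not locally connected in codimension one. By Hartshorne's connectedness theorem \cite{Hartshorne}, it is not Cohen--Macaulay.

Next take $M_1,\dots,M_5$ general and $M_6=M_7=M_8=0$. The fiber $C$ is a smooth linear section of $G(2,5)$ of dimension one, hence an elliptic curve. The nearby fibers have dimension at most one, so $R^1\pi_*\OO_Y$ surjects onto $H^1(C,\OO_C)\neq0$. Since $Y$ has rational singularities, the normalization of $\pi(Y)$ does not.
\end{example}

\section{The classification}\label{s:classification}

In this section, we prove Theorem~\ref{main-2}. We begin with some computations in Type A, which will be used twice.

Let $s_1,\dots,s_{n-1}$ be the simple reflections of $SL(n)$, and write $\sigma_\lambda$ for the Schubert classes of $G(k,n)$. Adding the box $(i,j)$ to $\lambda$ multiplies the corresponding permutation on the left by $s_{k+j-i}$. Put $\delta=\sigma_{(1^k)}$. On a two-step flag variety, $\sigma_\lambda$ is pulled back from $G(2,n)$, $\tau_\lambda$ is the corresponding class of the dual Grassmannian $G(n-2,n)$, and $\eta$ is the hyperplane class of $G(n-1,n)$.

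\begin{lemma}\label{l:table}
Each row of the following table is a critical datum. We assume $2\leq k\leq n-2$ in the first row, $3\leq k\leq n-3$ in the second, and $n\geq6$ in the others.
\[
\begin{array}{l|l|l|c|l|l}
F&c_1&c_2,\dots,c_r&s&c_1^+&tc_r\\ \hline
G(k,n)&\delta^{n-k-2}\sigma_1&\sigma_{(2^{k-2},1)},\ \sigma_1,\ \sigma_1&s_{n-1}&\delta^{n-k-2}\sigma_2&1\\
G(k,n)&\delta^{n-k-3}\sigma_{2,1}&\sigma_{(3^{k-3},2,1)},\ \sigma_{2,1}&s_{n-1}&\delta^{n-k-3}\sigma_{3,1}&\sigma_{1,1}\\
Fl(2,n-2;n)&\sigma_{n-3,n-4}&\tau_{n-3,n-4},\ \sigma_1\tau_1&s_{n-1}&\sigma_{n-2,n-4}&\tau_1\\
Fl(2,n-1;n)&\sigma_{n-3,n-4}&\sigma_1\eta^2,\ \sigma_1\eta^{n-4}&s_{n-1}&\sigma_{n-2,n-4}&\eta^{n-4}\\
Fl(2,n-1;n)&\sigma_1\eta^2&\sigma_{n-3,n-4},\ \sigma_1\eta^{n-4}&s_1&\sigma_{1,1}\eta^2&\eta^{n-4}
\end{array}
\]
Moreover, if $s'$ is the end node opposite to $s$, then $s'c_i>c_i$ for all $i\geq2$.
\end{lemma}

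\begin{proof}
All entries are Schubert classes. Indeed, multiplication by $\delta$ adds a column, $\eta^b$ is indexed by $s_{n-b}\cdots s_{n-1}$, and the product of two Schubert classes whose permutations have disjoint, non-adjacent supports is a Schubert class.

The first row reduces to $\sigma_1^4=2$ and $\sigma_2\sigma_1^2=1$ on $G(2,4)$. The second reduces to $\sigma_{2,1}^3=2$ and $\sigma_{3,1}\sigma_{2,1}\sigma_{1,1}=1$ on $G(3,6)$.

For the third row, $F$ is the zero locus in $G(2,n)\times G(n-2,n)$ of the natural map from the rank two subbundle to the rank two quotient bundle. The part of its class of bidegree $(2,2)$ is $\sigma_2\tau_{1,1}+\sigma_{1,1}\tau_2$. The class $\sigma_{n-3,n-4}\sigma_1=\sigma_{n-2,n-4}+\sigma_{n-3,n-3}$ pairs to $1$ with each of $\sigma_2$ and $\sigma_{1,1}$, and likewise for $\tau$. So the two numbers to be computed are $2$ and $1$.

In the last two rows, $F\subset G(2,n)\times G(n-1,n)$ has class $\sigma_{1,1}+\sigma_1\eta+\eta^2$, and only the middle term contributes. The required numbers are the following degrees on $G(2,n)$:
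\[
\sigma_{n-3,n-4}\sigma_1^3=2,\qquad\sigma_{n-2,n-4}\sigma_1^2=1,\qquad\sigma_{n-3,n-4}\sigma_{1,1}\sigma_1=1.
\]

Finally, $s'$ occurs in none of $c_2,\dots,c_r$, except for $c_3=s_2s_4s_5\cdots s_{n-1}$ in the last row. The left descents of that element are $s_2$ and $s_4$, and $n-1\geq5$.
\end{proof}

\begin{proposition}\label{p:list}
Conditions (3) and (4) of Theorem~\ref{main-2} are equivalent.
\end{proposition}

\begin{proof}
Condition (3) holds for $r=2$ by Poincar\'e duality, and it becomes stronger as $r$ grows. It holds for a product if and only if it holds for each factor. So we may assume that $F$ is given by a connected Dynkin diagram with a nonempty set of marked nodes.

Condition (3) passes from $F$ to any quotient flag variety: lift one Schubert variety birationally and pull back the others. It also passes to the flag variety of any subdiagram. That variety is a Schubert variety of $F$, and its Schubert classes are both restrictions of Schubert classes of $F$ and classes of Schubert varieties of $F$.

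We first check the varieties on the list. Projective spaces satisfy (3) for every $r$. A Schubert variety of $Fl(1,n-1;n)\subset\PP^{n-1}\times\PP^{n-1}$ is its intersection with a product of linear spaces. So an intersection variety is the zero set of one bilinear form on a product of linear spaces. If it is finite, it has at most one point. Hence (3) holds for every $r$.

The Schubert polynomials in two variables are $(x_1x_2)^ah_b(x_1)$ and $(x_1x_2)^ah_b(x_1,x_2)$, where $h_b$ is the complete symmetric polynomial. Multiplication by $x_1x_2$ maps this set injectively to itself. Pieri's formula then gives (3) with $r=3$ for $Fl(1,2;n)$, and hence for $G(2,n)$. For the complete flag variety of $SL(n)$ with $n\leq5$, all triple intersection numbers are $0$ or $1$; this is Knutson's descent-cycling computation \cite{Knutson}.

We now exclude the remaining varieties. In Type $A_{n-1}$, a marked node $k$ with $2\leq k\leq n-2$ violates (3) for $r=4$, by the first row of Lemma~\ref{l:table}. Suppose that $F$ is not on the list for $r=3$. Then $n\geq6$, and the marked nodes include either some $k$ with $3\leq k\leq n-3$, or one of the pairs $\{2,n-2\}$, $\{2,n-1\}$, $\{1,n-2\}$. Up to duality, these cases are covered by the other rows.

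In the other types, we show that (3) fails for $r=3$ unless $F$ is the projective space of Type C. We may assume that a single node is marked, with fundamental weight $\omega$. If $\omega$ is not minuscule, then $\langle w\omega,\alpha^\vee\rangle\geq2$ for some Weyl group element $w$ and some simple root $\alpha$. This number is the coefficient in Chevalley's formula attached to the cover $w<s_\alpha w$ of cosets, so it is a triple intersection number.

The remaining minuscule cases are of Types $B_n$ ($n\geq3$), $D_n$ ($n\geq4$), $E_6$ and $E_7$. In each of them, a subdiagram of Type $B_3$ or $D$ gives a quadric of dimension $2m\geq6$. If $H$ is its hyperplane class, then $H^j$ is a Schubert class for $j<m$, and $H^{m-1}\cdot H^{m-1}\cdot H^2=2$.
\end{proof}

The variety $Y(v)$ in Proposition~\ref{p:nonnormal} can be disconnected. To obtain irreducible examples, we use the following criterion, which is in the spirit of Debarre's connectedness theorems \cite{Debarre}.

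\begin{lemma}\label{l:connected}
Let $v\in(W^P)^r$ with $r\ge2$. Suppose that, for every $i\geq2$ and every simple reflection $t$, there is a tuple $v'\in(W^P)^r$ such that $v'_j\geq v_j$ for all $j$, $Y(v')\neq\emptyset$, and $tv'_i>v'_i$. Then $Y(v)$ is irreducible.
\end{lemma}

\begin{proof}
The variety $\XX(v)$ is normal and irreducible, and it maps onto $\BB^r$. Let $C(v)\to\BB^r$ be the finite part of the Stein factorization. For $i$, $t$ and $v'$ as in the statement, the inclusion $\XX(v')\subset\XX(v)$ induces a surjection $C(v')\to C(v)$ over $\BB^r$. So the branch divisor of $C(v)$ is contained in that of $C(v')$. Since $tv'_i>v'_i$, the family $\XX(v')$ is pulled back along $\rho_{i,t}$, and so is that branch divisor.

Hence each component of the branch divisor of $C(v)$ is a union of fibers of $\rho_{i,t}$, for all $t$ and all $i\geq2$. It is thus pulled back from the first factor of $\BB^r$. It is also $G$-stable, so there is no such component. By purity of the branch locus and the simple connectedness of $\BB^r$, we have $C(v)=\BB^r$. Therefore $Y(v)$ is connected. Being normal, it is irreducible.
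\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-2}]
Condition (3) makes every tuple admissible, so it implies (1) by Theorem~\ref{main-1}. Clearly (1) implies (2). By Proposition~\ref{p:list}, it remains to show that (2) fails when (3) does.

Step 1. We reduce to the case where $Q$ is maximal and the diagram of $W_Q$ is connected. Some simple factor $F'$ of $F$ violates (3). Let $K$ be its diagram, which is a component of the diagram of $W_Q$, and let $t_*\notin K$ be a node adjacent to $K$. Let $R\supset B$ be the parabolic subgroup whose Levi subgroup has diagram $K\cup\{t_*\}$. Let $G'$ be the derived group of that Levi subgroup, and put $P'=P\cap G'$ and $Q'=Q\cap G'$. Then $\pi$ restricts to the projection $G'/P'\to G'/Q'$, whose fiber is $F'$.

Each intersection variety of $G'/P'$ also arises in $G/P$. Indeed, its first Schubert variety is a translate of a Schubert variety of $G/P$. For each of the others, take the variety $X^u\subset G/P$ with the same index. A general $g\in G$ lies in $hB^-$ with $h\in R$ general. Then $G'/P'\cap gX^u=h(G'/P'\cap X^u)$ is a general translate of the required Schubert variety of $G'/P'$. So we may assume that $G=G'$, and that $t_*$ is the only node outside $W_Q$.

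Step 2. Take a critical datum $(c,s)$, and define $p$, $q$ and $v$ by \eqref{e:path}. By Proposition~\ref{p:nonnormal}, it suffices to choose the datum so that Lemma~\ref{l:connected} applies to $v$.

For a node $t$, let $z_t\in W^Q$ be the product of the nodes on the path from $t$ to $t_*$, with $t$ itself omitted. Then $z_t<tz_t\in W^Q$. Call $t$ \emph{good} if the Schubert classes of $G/Q$ indexed by $p$ and $z_t$ have nonzero product. For a good $t$ and $i\geq2$, put
\[
v'_1=pc_1,\qquad v'_i=z_tc_i,\qquad v'_j=c_j\quad(j\neq1,i).
\]
Then $v'\geq v$ by \eqref{e:jump}, and $tv'_i>v'_i$. General translates of the varieties $\pi(X^{v'_j})$ have a common point lying in their open cells. The fibers over this point are translates of the $F^{c_j}$, and they meet because $N(c)\neq0$. So $Y(v')\neq\emptyset$. Thus the hypothesis of Lemma~\ref{l:connected} holds for every good $t$.

Step 3. Suppose that $G$ is not of Type A, and let $l$ be its rank. Take any critical datum, as provided by Lemma~\ref{l:critical}. We show that every $t$ is good. Let $p^\vee\in W^Q$ index the class dual to that of $p$. We must show that $z_t\leq p^\vee$. We may assume that $z_t\neq1$. Its first letter $t'$ is either $t_*$ or a node that is not an end of the diagram.

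Suppose that $t'$ does not occur in $p^\vee$. The positive roots involving $t_*$ number $\dim G/Q=\ell(p)+\ell(p^\vee)$. The inversions of $p^\vee$ are among them, and none of these involves $t'$. So at most $\ell(p)$ positive roots involve both $t_*$ and $t'$.

The number of positive roots of full support is $l$ in Types B and C, is $l-2$ in Type D, and exceeds $l$ in the exceptional types. Each end node other than $t_*$ gives a further root involving both $t_*$ and $t'$, namely the sum of all the other simple roots. We thus find at least $l$ such roots in Type D, and at least $l+1$ in the other types. But $p$ is a path, so $\ell(p)\leq l-1$ in Type D and $\ell(p)\leq l$ otherwise. This is a contradiction.

So $t'$ occurs in a reduced word for $p^\vee$. Every nonempty final segment of this word lies in $W^Q$, and hence has connected support containing $t_*$. Reading from the right, the nodes on the path from $t_*$ to $t'$ therefore make their first appearances in order. Hence $z_t$ is a subword, and $z_t\leq p^\vee$.

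Step 4. Suppose that $G=SL(n+1)$, so that $G/Q=\PP^n$ and $F$ is a flag variety of $SL(n)$. We may enlarge $P$ inside $Q$, because the preimage of an irreducible intersection variety is an irreducible intersection variety with the same image in $G/Q$. By the proof of Proposition~\ref{p:list}, we may then assume that $F$ appears in Lemma~\ref{l:table}, in a row with at most $r$ classes and with $s$ adjacent to $t_*$. Here we reverse the numbering of the nodes if necessary. Use the datum in that row, adding classes $c_i=1$ until there are $r$ of them.

Now $p=st_*$ has length $2$. So $t$ is good when $\ell(z_t)\leq n-2$, that is, for every node except the end node $s'$. For $t=s'$, take $v'=v$. We have $Y(v)\neq\emptyset$ by Proposition~\ref{p:nonnormal}, and $s'c_i>c_i$ for $i\geq2$ by Lemma~\ref{l:table}. Lemma~\ref{l:connected} applies, and the proof is complete.
\end{proof}

\end{document}
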